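\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MaxCol}{\operatorname{MaxCol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cP}{\mathcal P}

\title{More collisions of identical hard disks, and an almost exponential upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We improve both known bounds on $\MaxCol(n,d)$, the largest number of nonsimultaneous elastic collisions that $n$ identical hard balls can undergo in $\R^d$. For every $d\geq2$,
\[
2^{\lfloor 2n/3\rfloor}\leq\MaxCol(n,2)\leq\MaxCol(n,d)\leq(\log n)^{C_dn},
\qquad n\geq3.
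\]
The previous bounds were $2^{\lfloor n/2\rfloor}$ and $n^{C_dn}$.
\end{abstract}

\section{Introduction}

We study $n$ balls of unit diameter and unit mass in $\R^d$, which travel along straight lines and bounce elastically off one another. Their centers form a point $q=(q_1,\dots,q_n)\in\R^{nd}$, whose velocity $v=q'$ has constant norm. For a pair $e=\{i,j\}$ with $i<j$ and a vector $z\in\R^{nd}$, put $z_e=z_i-z_j$. Define
\[
f_e(q)=\tfrac12\bigl(|q_e|^2-1\bigr),\qquad \nu_e(q)=\nabla f_e(q),
\qquad\text{so that}\qquad \langle\nu_e(q),z\rangle=\langle q_e,z_e\rangle .
\]
The motion is a billiard trajectory in the region where all $f_e\geq0$, with walls $\{f_e=0\}$. We only allow trajectories that never lie on two walls at once. Almost every initial condition generates such a trajectory for all time \cite{Al}.

Each trajectory has finitely many collisions, by theorems of Vaserstein and Galperin \cite{Va,Ga}. Burago, Ferleger, and Kononenko \cite{BFK} showed that the largest possible number, $\MaxCol(n,d)$, is at most $(32n^{3/2})^{n^2}$, and Burdzy \cite{Bu} lowered this to $n^{C_dn}$. In the other direction, Burdzy and Duarte \cite{BD} found planar trajectories with more than $n^3/27$ collisions. The lower bound $2^{\lfloor n/2\rfloor}$ was proved by Burago and Ivanov \cite{BI} for $d\geq3$, and recently by Qiu \cite{Qiu} for $d=2$.

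The examples of \cite{BI,Qiu} stay near a configuration whose contact graph is a path with a leaf attached to each inner vertex. The frequency of collisions doubles at each step along the path, so one doubling costs two balls. We keep this schedule of collisions but let each leaf serve two vertices of the path, so that two doublings cost three disks. The contact graph becomes a strip of pentagons (Figure~\ref{fig:strip}), and its angles can no longer be adjusted to fit the schedule. We recover the missing parameters from the curvature of the walls, by making the strip flex while the collisions take place.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.35]
\foreach \nm/\x/\y/\lab in {X0/0/0/{X_0},X1/0.207/0.978/{X_1},X2/1.207/0.978/{X_2},X3/1.414/0/{X_3},X4/2.414/0/{X_4},X5/2.621/0.978/{X_5},X6/3.621/0.978/{X_6},Ym/-0.5/1.685/{Y_{-1}},Y0/0.707/-0.707/{Y_0},Y1/1.914/1.685/{Y_1},Y2/3.121/-0.707/{Y_2}}
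{\draw[gray] (\x,\y) circle (0.5); \node[inner sep=1pt] (\nm) at (\x,\y) {\small$\lab$};}
\draw[thick] (X0)--(X1)--(X2)--(X3)--(X4)--(X5)--(X6);
\draw[thick,dashed] (X1)--(Ym) (X0)--(Y0)--(X3) (X2)--(Y1)--(X5) (X4)--(Y2);
\end{tikzpicture}
\caption{The strip with two pentagons. The contacts $p_k$ are solid and the contacts $s_k$ are dashed.}
\label{fig:strip}
\end{figure}

\begin{theorem}\label{thm:lower}
If $n\geq3$, then
\[
\MaxCol(n,2)\geq2^{\lfloor2n/3\rfloor}.
\]
\end{theorem}

A planar trajectory is also a trajectory in $\R^d$, so this improves the lower bound in every dimension $d\geq2$. Our second result shows that no construction can do much better than exponential growth.

\begin{theorem}\label{thm:upper}
For each $d\geq2$ there is a constant $C_d$ such that, for all $n\geq3$,
\[
\MaxCol(n,d)\leq(\log n)^{C_dn}.
\]
\end{theorem}

Thus $\log\MaxCol(n,d)$ is determined up to a factor $O_d(\log\log n)$, in place of $O_d(\log n)$. We have not been able to decide whether this last factor can be removed, and we do not claim that the exponent $2/3$ is optimal.

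Both proofs use the functions $f_e(t)=f_e(q(t))$. When the pair $e$ collides at time $t$, the velocity jumps by $|f_e'(t-)|\,\nu_e(q(t))$. We call $|f_e'(t-)|$ the \emph{impulse} of the collision, and let $\mu_e$ be the measure on the time axis with an atom of that mass at each collision of $e$. In the sense of distributions,
\begin{equation}\label{eq:motion}
q''=\sum_e\nu_e(q)\,\mu_e,\qquad
f_e''=|v_e|^2\,dt+\sum_{e'}\langle\nu_e(q),\nu_{e'}(q)\rangle\,\mu_{e'} .
\end{equation}

Freezing the coefficients in \eqref{eq:motion} leads to the following notion. Let $E$ be a finite set, $G$ a symmetric $E\times E$ matrix with diagonal entries $2$, and $\kappa\in\R^E$. A \emph{$(G,\kappa)$-trajectory} is a continuous piecewise quadratic map $\varphi:[t_0,t_1]\to[0,\infty)^E$ such that:
\begin{itemize}
\item each $\varphi_e$ has finitely many zeros, all interior, and $\varphi_e'(t-)<0$ at each of them;
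\item $G(e,e')=0$ whenever $e\neq e'$ and $\varphi_e,\varphi_{e'}$ have a common zero;
\item $\varphi_e''=\kappa(e)\,dt+\sum_{e'}G(e,e')\,\mu_{e'}$, where now $\mu_e=\sum_{\varphi_e(t)=0}|\varphi_e'(t-)|\,\delta_t$.
\end{itemize}
Its collisions are the pairs $(e,t)$ with $\varphi_e(t)=0$. For $\kappa=0$ these are the generalized trajectories of \cite{BI}, and the next lemma extends the realization procedure of that paper.

\begin{lemma}\label{lem:transfer}
Let $\bar q$ be a configuration of $n$ balls in $\R^d$ with set of contacts $E$. Suppose that the normals $\nu_e(\bar q)$, $e\in E$, are linearly independent, with Gram matrix $G$. Let $u\in\R^{nd}$ be orthogonal to all of them, and put $\kappa(e)=|u_e|^2$. If some $(G,\kappa)$-trajectory has $N$ collisions, then $\MaxCol(n,d)\geq N$.
\end{lemma}

We call such a vector $u$ a \emph{flex}. Section~\ref{sec:model} gives the model trajectory, Section~\ref{sec:packing} gives the packing and its flex, and Section~\ref{sec:lower} proves Lemma~\ref{lem:transfer} and Theorem~\ref{thm:lower}. The last two sections are independent of these. Section~\ref{sec:short} bounds the number of collisions while the balls barely move, and Section~\ref{sec:upper} reduces Theorem~\ref{thm:upper} to that case.

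\section{Model trajectory}\label{sec:model}

Put
\[
h=\frac1{\sqrt2},\qquad b=h-\frac12,\qquad c=\sqrt{1-b^2},\qquad
a_k=\begin{cases}h,&k\text{ even},\\ h(c-b),&k\text{ odd}.\end{cases}
\]
Fix an odd number $m=2\ell+1\geq1$, and let $E=\{p_0,\dots,p_m,s_0,\dots,s_m\}$. Let $G$ be the symmetric matrix with diagonal entries $2$ whose other nonzero entries are
\begin{equation}\label{eq:gram}
G(p_{k-1},p_k)=-b,\qquad G(p_{k-1},s_k)=-a_k,\qquad G(s_k,p_k)=-a_{k+1}.
\end{equation}
The model depends on two parameters $x,y>0$. Set $R_{-1}=1$ and, for $0\leq k\leq m$,
\[
R_k=\begin{cases}xR_{k-1},&k\text{ even},\\ yR_{k-1},&k\text{ odd},\end{cases}
\qquad Q_k=\frac{bR_{k-1}}{a_{k+1}} .
\]
Set also $R_{m+1}=Q_{m+1}=0$. The numbers $R_k$ and $Q_k$ will be the mean forces at $p_k$ and $s_k$. Define
\begin{equation}\label{eq:kappa}
\begin{aligned}
\kappa(p_k)&=2bR_{k-1}+a_{k+1}Q_{k+1}+bR_{k+1}-2R_k,\\
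\kappa(s_k)&=a_kR_{k-1}+a_{k+1}R_k-2Q_k .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:model}
For all $x,y>0$ there is a $(G,\kappa)$-trajectory with $9\cdot2^m-m-5$ collisions.
\end{lemma}

\begin{proof}
Let $U_k=2^{-k}\Z$ and $V_k=2^{-k}(\Z+\frac12)$. Write $[U_k]$ and $[V_k]$ for the measures giving mass $2^{-k}$ to each point of these sets. The functions
\[
\alpha_k(t)=\tfrac12\dist(t,U_k)^2,\qquad \beta_k(t)=\tfrac12\dist(t,V_k)^2
\]
satisfy $\alpha_k''=dt-[V_k]$ and $\beta_k''=dt-[U_k]$. Put
\[
\begin{aligned}
\varphi_{p_k}&=R_k\bigl(4^{-k-1}-2\alpha_k\bigr)+\bigl(2bR_{k-1}+a_{k+1}Q_{k+1}\bigr)\beta_k+bR_{k+1}\alpha_{k+1},\\
\varphi_{s_k}&=Q_k\bigl(4^{-k}-2\beta_{k-1}\bigr)+a_kR_{k-1}\alpha_{k-1}+a_{k+1}R_k\alpha_k .
\end{aligned}
\]
In each line all three terms are nonnegative. The first term of $\varphi_{p_k}$ vanishes exactly on $V_k$, with left derivative $-2^{-k}R_k$, and the other two vanish there to second order. The same holds for $\varphi_{s_k}$ on $U_{k-1}$, with left derivative $-2^{-(k-1)}Q_k$. Hence
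\[
\mu_{p_k}=R_k[V_k],\qquad \mu_{s_k}=Q_k[U_{k-1}].
\]
The sets $V_{k-1}$, $U_{k-1}$, $V_k$ are pairwise disjoint, so coordinates coupled by \eqref{eq:gram} have no common zero.

Using $2[U_k]=[V_{k-1}]+[U_{k-1}]$ and $bR_{k-1}=a_{k+1}Q_k$, we find
\[
\begin{aligned}
\varphi_{p_k}''&=\kappa(p_k)\,dt+2\mu_{p_k}-b\mu_{p_{k-1}}-a_{k+1}\mu_{s_k}-a_{k+1}\mu_{s_{k+1}}-b\mu_{p_{k+1}},\\
\varphi_{s_k}''&=\kappa(s_k)\,dt+2\mu_{s_k}-a_k\mu_{p_{k-1}}-a_{k+1}\mu_{p_k},
\end{aligned}
\]
where the measures with index $m+1$ are zero and $\mu_{p_{-1}}=[V_{-1}]$. These are the required equations, apart from the two terms containing $\mu_{p_{-1}}$. On $(-\frac32,\frac32)$ that measure is $2\delta_{-1}+2\delta_1$. We cancel it by adding $2b\max(|t|-1,0)$ to $\varphi_{p_0}$ and $2a_0\max(|t|-1,0)$ to $\varphi_{s_0}$. This changes nothing near the zeros of these two functions, which are $\pm\frac12$ and $0$.

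In $(-\frac32,\frac32)$ the coordinates $p_0,s_0,s_1$ have $2,1,3$ zeros. The coordinate $p_k$ has $3\cdot2^k$ zeros for $k\geq1$, and $s_k$ has $3\cdot2^{k-1}-1$ for $k\geq2$. The total is $9\cdot2^m-m-5$. Restrict $\varphi$ to a closed subinterval with all these zeros in its interior.
\end{proof}

\section{Planar packing and compatibility}\label{sec:packing}

Let $\sigma$ be the glide reflection $(\xi,\eta)\mapsto(\xi+1+b,\,c-\eta)$. Define
\[
X_0=(0,0),\qquad X_1=(b,c),\qquad Y_0=(h,-h),\qquad X_{k+2}=\sigma X_k,\qquad Y_{j+1}=\sigma Y_j
\]
for $k,j\in\Z$. In particular, $X_{-1}=(-1,0)$, $X_2=(1+b,c)$, and $X_3=(2h,0)$. Let $\bar q$ consist of the $3\ell+5$ points $X_0,\dots,X_{m+1},Y_{-1},\dots,Y_\ell$.

\begin{lemma}\label{lem:packing}
The disks centered at these points do not overlap. Their contacts are exactly
\[
p_k=\{X_k,X_{k+1}\},\qquad s_{2j}=\{X_{2j},Y_j\},\qquad s_{2j+3}=\{X_{2j+3},Y_j\},
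\]
with the indices of $p$ and $s$ between $0$ and $m$. The normals of these contacts are linearly independent and have Gram matrix $G$.
\end{lemma}

\begin{proof}
Consider the whole periodic pattern. It lies on four horizontal lines, at heights $-h,0,c,c+h$. Points on nonadjacent lines are at distance at least $c+h>1$, and points $Y_j$ on one line are at least $2+2b$ apart.

The abscissas of the $X_k$ increase alternately by $b$ and $1$. So consecutive $X_k$ are at distance $1$, and all others are at distance at least $1+b$. The points nearest to $Y_0$ on the line at height $0$ are $X_0$ and $X_3$, both at distance $1$. The other $Y_j$ follow by symmetry. This identifies the contacts.

Normals of disjoint contacts are orthogonal. For two contacts with a common disk, the product of the normals is the product of the unit vectors pointing from that disk to its two neighbors. The vectors along $p_{k-1},s_k,p_k$ at $X_k$ are
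\[
(-1,0),\ (h,-h),\ (b,c)\quad\text{for }k=0,\qquad
(-b,c),\ (-h,-h),\ (1,0)\quad\text{for }k=3 .
\]
By symmetry this gives \eqref{eq:gram} for all $k$. The two contacts at $Y_j$ are perpendicular, so there are no other nonzero entries off the diagonal.

Suppose that a linear combination of the normals vanishes. Its components at the $Y_j$ show that all the $s_k$ have coefficient zero. Its components at $X_0,X_1,\dots$ then show the same for $p_0,p_1,\dots$ in turn.
\end{proof}

It remains to produce the numbers \eqref{eq:kappa} from a flex. Each pentagon imposes two equations, and self-similarity makes them the same for all pentagons.

\begin{proposition}\label{prop:flex}
There are $x,y>0$ and a flex $u$ of $\bar q$ such that $|u_e|^2=\kappa(e)$ for all $e\in E$.
\end{proposition}

\begin{proof}
We search in the rectangle $0.2\leq x\leq0.225$, $0.06\leq y\leq0.2$. The last contact has $\kappa(p_m)=2R_{m-1}(b-y)>0$. Apart from this one, raising an index by $2$ multiplies $\kappa$ by $xy$. So all other values are determined by the following four expressions, which are $\kappa(p_0),\kappa(p_1),\kappa(s_0),\kappa(s_3)$ when $m\geq3$. Their coefficients are given to within $10^{-6}$:
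\[
\begin{aligned}
w_0^2&=0.414214-1.840277\,x+0.207107\,xy, &\quad z_0^2&=0.545329\,x-0.052460,\\
w_1^2&=x\,(0.414214-1.731453\,y+0.207107\,xy), & z_3^2&=x^2y\,(0.707107\,y-0.040458).
\end{aligned}
\]
All four are positive on the rectangle. Let $w_0,w_1,z_0,z_3$ be their positive square roots, and put $r=\sqrt{xy}$. Throughout the rectangle,
\[
r<0.22,\qquad w_0<0.234,\qquad 0.237<z_0<0.266,\qquad z_3<0.032 .
\]
Consider the continuous functions
\[
g_1=c(1+r)w_0-h(z_0-z_3),\qquad g_2=w_1-b(1-r)w_0-h(z_0+z_3).
\]
On the four sides we have
\[
\begin{array}{l|l|l}
\text{side}&\text{further bounds}&\text{consequence}\\ \hline
x=0.2&w_0>0.21&g_1>0.20-0.19>0\\
x=0.225&w_0<0.1&g_1<0.13-0.14<0\\
y=0.06&w_1>0.25,\ z_3<0.003&g_2>0.25-0.24>0\\
y=0.2&w_1<0.14&g_2<0.14-0.16<0
\end{array}
\]
By the Poincar\'e--Miranda theorem, $g_1$ and $g_2$ have a common zero $(x,y)$, which we fix.

A flex is a velocity field under which each contact segment $e$ rotates with some angular velocity $\omega(e)$, and then $|u_e|^2=\omega(e)^2$. Prescribed numbers $\omega(e)$ come from a flex exactly when, around every cycle, the edge vectors weighted by $\omega$ sum to zero. The cycle space is generated by the pentagons $X_{2j}X_{2j+1}X_{2j+2}X_{2j+3}Y_j$, $0\leq j<\ell$. For $j=0$ the condition reads
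\[
\omega(p_0)(b,c)+\omega(p_1)(1,0)+\omega(p_2)(b,-c)=\omega(s_0)(h,-h)+\omega(s_3)(h,h).
\]
On the $j$-th pentagon set
\[
\bigl(\omega(p_{2j}),\omega(p_{2j+1}),\omega(p_{2j+2}),\omega(s_{2j}),\omega(s_{2j+3})\bigr)
=(-r)^j\,(w_0,-w_1,-rw_0,-z_0,-z_3).
\]
These choices agree on shared edges and satisfy $\omega^2=\kappa$. The condition for $j=0$ is $g_1=g_2=0$, and the linear part of $\sigma^j$ carries it to the $j$-th pentagon. On contacts that lie in no pentagon, take $\omega=\sqrt\kappa$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Let $\varphi$ be the given trajectory on $[t_0,t_1]$. By linear independence there are $z,w\in\R^{nd}$ with $\langle z,\nu_e(\bar q)\rangle=\varphi_e(t_0)$ and $\langle w,\nu_e(\bar q)\rangle=\varphi_e'(t_0)$ for $e\in E$. For small $\varepsilon>0$, start the balls from
\[
q(t_0)=\bar q+\varepsilon^2z+O(\varepsilon^3),\qquad v(t_0)=\varepsilon u+\varepsilon^2w+O(\varepsilon^3),
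\]
where the error terms are chosen so that the trajectory never lies on two walls at once. Since $|v|=O(\varepsilon)$, we have $q=\bar q+O(\varepsilon)$ on $[t_0,t_1]$. Hence only pairs in $E$ collide during this time, and the products of normals in \eqref{eq:motion} are $G(e,e')+O(\varepsilon)$.

We claim that at each fixed time at which no $\varphi_e$ vanishes,
\begin{equation}\label{eq:approx}
v=\varepsilon u+O(\varepsilon^2),\qquad \varepsilon^{-2}(f_e,f_e')=(\varphi_e,\varphi_e')+o(1)\quad(e\in E).
\end{equation}
This holds at $t_0$ because $u$ is a flex. Suppose that it holds at some such time. Let $t$ be the next time at which a coordinate of $\varphi$ vanishes, and let $E_t=\{e:\varphi_e(t)=0\}$.

In free flight $\varepsilon^{-2}f_e''=\kappa(e)+O(\varepsilon)$. Since the zeros at $t$ are transversal, the next collision occurs at time $t+o(1)$, involves some $e\in E_t$, and has impulse $\varepsilon^2(|\varphi_e'(t-)|+o(1))$. It reverses $f_e'$. For the other $e'\in E_t$ it changes $f_{e'}'$ by only $o(\varepsilon^2)$, because $G(e,e')=0$. Repeating this, we see that every pair in $E_t$ collides exactly once within $o(1)$ of $t$, and that no other pair collides near $t$. The total jump of $\varepsilon^{-2}f'$ tends to the jump of $\varphi'$, and $v$ changes by $O(\varepsilon^2)$. So \eqref{eq:approx} holds after $t$ as well. By induction, the balls collide $N$ times in $[t_0,t_1]$ once $\varepsilon$ is small.
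\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Lemmas~\ref{lem:transfer}--\ref{lem:packing} and Proposition~\ref{prop:flex} give
\[
\MaxCol(3\ell+5,2)\geq18\cdot4^\ell-2\ell-6,\qquad \ell\geq0 .
\]
For $\ell\geq1$ the right side is at least $2^{2\ell+4}$. If $3\ell+5\leq n\leq3\ell+7$, then $\lfloor2n/3\rfloor\leq2\ell+4$. As $\MaxCol(n,2)$ is nondecreasing in $n$, this settles $n\geq8$.

For $n=5$, the case $\ell=0$ gives $12\geq8$ collisions. For $n=6,7$, Qiu's six-disk trajectory \cite[Section~4]{Qiu} gives $22\geq16$. For $n=3,4$, use Foch's example of three disks with four collisions \cite{MC}.
\end{proof}

\section{Collisions in short time intervals}\label{sec:short}

From now on $d\geq2$ is fixed and $n$ is large in terms of $d$. The letter $C$ and the symbol $O(\cdot)$ stand for constants depending only on $d$. Put
\[
L=\lceil\log_2n\rceil,\qquad \delta=n^{-10},\qquad B=L^{d+9},\qquad M=L^{(6d+21)L}.
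\]
We consider trajectories of at most $n$ balls on bounded time intervals. Endpoints of intervals, and times at which derivatives are evaluated, are chosen not to be collision times. For an interval $J$, let $S(J)$ be the set of pairs that collide in $J$, and let $\mu(J)=\max_e\mu_e(J)$. Call $J$ \emph{short} if $|v|\,|J|\leq\delta$ in some inertial frame.

\begin{proposition}\label{prop:short}
A short interval contains at most $L^{Cn}$ collisions.
\end{proposition}

The method of \cite{BFK} removes one wall at a time, and loses a power of $n$ for each. We replace the number of walls by a potential $\Phi$ of size $O(n/L)$, and lower it by $1$ at the cost of a factor $2M=L^{O(L)}$.

Fix a short interval $I_0$ and work in the corresponding frame. Put $E=S(I_0)$, $\bar q=q(\min I_0)$, and $\bar\nu_e=\nu_e(\bar q)$. For $e\in E$ we have $1\leq|\bar q_e|\leq1+2\delta$, and $|q_e(t)-\bar q_e|\leq2\delta$ on $I_0$. By comparing volumes, each ball belongs to at most $5^d$ pairs of $E$. In particular $|E|\leq Cn$.

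\begin{lemma}\label{lem:estimates}
Let $t\in J\subset I_0$.
\begin{enumerate}
\item[(i)] If $t$ lies between two collisions of $e$ in $J$, then $|f_e'(t)|\leq C\mu(J)$ and $f_e(t)\leq C\mu(J)\tau$, where $\tau$ is the distance from $t$ to the nearest collision of $e$.
\item[(ii)] There are quadratic polynomials $\pi_e$, and a curve $y$ in the space of configurations with $|y_i'|\leq C\mu(J)$ for every ball $i$, such that on $J$
\[
f_e=\pi_e+\langle y,\bar\nu_e\rangle+O(\delta\mu(J)|J|),\qquad e\in E .
\]
\item[(iii)] We have
\[
\mu(J)\leq Cn^3\max_{e\in S(J)}|f_e'(t)|,\qquad
\sum_e\int_J|s-t|\,d\mu_e(s)\leq Cn^3\max_{e\in S(J)}f_e(t).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:motion}, the negative part of $f_e''$ has mass at most $C\mu(J)$ on $J$. The derivative $f_e'$ is positive just after the collision of $e$ preceding $t$, and negative just before the next one. Hence $|f_e'|\leq C\mu(J)$ between them. Integrate to bound $f_e$.

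(ii) Write $q=q^0+y$, where $q^0(s)=q(t)+(s-t)v(t)$. Then $|y_i'|\leq C\mu(J)$ by \eqref{eq:motion}. Moreover
\[
f_e(q)=f_e(q^0)+\bigl\langle\tfrac12(q^0_e+q_e),\,y_e\bigr\rangle,\qquad \tfrac12(q_e^0+q_e)=\bar q_e+O(\delta).
\]

(iii) By time reversal we may assume that $J=[t,t']$. Choose a base ball in each component of the graph $E$, and let $\xi_i$ be the position of ball $i$ in $\bar q$ relative to its base ball. Then $|\xi|\leq2n^{3/2}$, and $\langle\xi,\nu_e(q(s))\rangle\geq\frac12$ for $e\in E$ and $s\in I_0$. So for every function $\chi\geq0$,
\begin{equation}\label{eq:dilation}
\sum_e\int_J\chi\,d\mu_e\leq4n^{3/2}\,\Bigl|\sum_e\int_J\chi\,\nu_e(q)\,d\mu_e\Bigr| .
\end{equation}

Put $A=\sum_e\mu_e(J)$. In the notation of (ii),
\[
\langle v(t),\nu_e(q(s))\rangle=f_e'(t)+(s-t)|v_e(t)|^2+\langle v_e(t),y_e(s)\rangle\geq-|f_e'(t)|-C\delta A .
\]
By \eqref{eq:dilation} with $\chi=1$ and conservation of energy,
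\[
\frac{A^2}{16n^3}\leq|v(t')-v(t)|^2=-2\langle v(t),v(t')-v(t)\rangle\leq2A\Bigl(\max_{e\in S(J)}|f_e'(t)|+C\delta A\Bigr).
\]
The last term can be absorbed on the left, which proves the first bound.

The vector $a(s)=q(s)-q(t)-(s-t)v(s)$ vanishes at $t$ and is constant between collisions. At a collision of $e$ with impulse $p$, it jumps by $-p(s-t)\nu_e(q(s))$. By conservation of energy and convexity of $f_e$, the jump of $|a|^2$ is
\[
2p(s-t)\,\langle q(t)-q(s),\nu_e(q(s))\rangle\leq2p(s-t)f_e(t).
\]
Sum over the collisions and apply \eqref{eq:dilation} with $\chi(s)=s-t$ to get the second bound.
\end{proof}

We now build the potential. For $F,F'\in\R^E$ put
\[
z(F)=\sum_eF_e\bar\nu_e,\qquad (F,F')=\langle z(F),z(F')\rangle+n^{-4}F\cdot F',\qquad \|F\|^2=(F,F),
\]
where $F\cdot F'=\sum_eF_eF'_e$. This scalar product is positive definite, and
\begin{equation}\label{eq:l1}
\|F\|\leq\sqrt n\quad\Longrightarrow\quad\sum_e|F_e|\leq Cn^3 .
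\end{equation}

The first ingredient is a family $\mathcal U$ of test vectors. For each coordinate axis, list the balls in increasing order of that coordinate in $\bar q$, breaking ties arbitrarily. For $0\leq j\leq L$, cut the list into consecutive segments of $2^j$ balls, the last possibly shorter. Each segment gives a vector $u\in\mathcal U$, equal to the negative unit vector of the axis on the balls of the segment and to zero on the others. Thus $|u|^2\leq n$ and $\sum_{u\in\mathcal U}|u|^2\leq dn(L+1)$. We claim that
\begin{equation}\label{eq:test}
\max_eF_e\leq CL\max_{u\in\mathcal U}\langle u,z(F)\rangle\qquad\text{whenever }F\geq0 .
\end{equation}
Indeed, given $e$, some coordinate of $\bar q_e$ has absolute value at least $d^{-1/2}$. In the list for that axis, take an initial part containing exactly one ball of $e$. It is a disjoint union of at most $L+1$ segments. The sum $u^*$ of their test vectors satisfies $\langle u^*,\bar\nu_{e'}\rangle\geq0$ for all $e'$, and $\langle u^*,\bar\nu_e\rangle\geq d^{-1/2}$. This proves \eqref{eq:test}. The positivity used here is the monotonicity of momentum in a half-space, as in \cite{BD2}.

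For $S\subset E$ and $u\in\mathcal U$, define
\[
\Psi_u(S)=\max\bigl\{2\langle u,z(F)\rangle-\|F\|^2:\ F\geq0,\ \supp F\subset S\bigr\}\in[0,|u|^2],
\]
and let $F_{u,S}$ be the maximizer. Then $\|F_{u,S}\|\leq|u|$. The first-order conditions for a maximum over a convex cone give
\begin{align}
\langle u,z(F)\rangle&\leq(F_{u,S},F)&&\text{if }F\geq0,\ \supp F\subset S,\label{eq:optimal}\\
\|F_{u,S}-F_{u,S'}\|^2&\leq\Psi_u(S)-\Psi_u(S')&&\text{if }S'\subset S.\label{eq:concave}
\end{align}

The second ingredient is a grid of cubes of side $L^2$ in $\R^d$. Assign each ball to the cube containing its center in $\bar q$, and let $Z\subset E$ be the set of pairs split between two cubes. Averaging over translates of the grid, we may assume $|Z|\leq Cn/L^2$. Fix $V\leq CL^{2d}$ such that each cube contains at most $V$ balls and at most $V$ pairs of $E$. Let $\Delta(S)$ be the Gram determinant of the coordinate vectors of $\R^S$ with respect to $(\cdot,\cdot)$, with $\Delta(\varnothing)=1$. Put
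\[
\Gamma(S)=3|S\cap Z|+\log_2\frac{\Delta(S\setminus Z)}{\Delta(S)},\qquad
\Phi(S)=\frac{|S|}{L}+\frac1{L^2}\sum_{u\in\mathcal U}\Psi_u(S)+\Gamma(S).
\]

\begin{lemma}\label{lem:potential}
Each of the three terms of $\Phi$ is nondecreasing in $S$, and $0\leq\Phi\leq Cn/L$. If $D\subset S$ and $\Phi(S)-\Phi(S\setminus D)<1$, then:
\begin{enumerate}
\item[(i)] $|D|<L$;
\item[(ii)] $\|F_{u,S'}-F_{u,S''}\|\leq L$ whenever $u\in\mathcal U$ and $S\setminus D\subset S''\subset S'\subset S$;
\item[(iii)] for every $\omega\in\R^E$ supported in $S$, there is $\omega'$ supported in $S\setminus Z$ with $\omega'|_D=\omega|_D$ and $\|\omega'\|\leq2\|\omega\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $D\subset S$, consider the quadratic form on $\R^D$
\[
\mathcal Q_S(\zeta)=\min\bigl\{\|\omega\|^2:\ \supp\omega\subset S,\ \omega|_D=\zeta\bigr\}.
\]
It is a Schur complement, so $\det\mathcal Q_S=\Delta(S)/\Delta(S\setminus D)$. When $|D|=1$ this ratio lies in $[n^{-4},3]$. Hence removing one element of $Z$ lowers $\Gamma$ by an amount between $1$ and $3+4L$. If instead $D\cap Z=\varnothing$, then $\mathcal Q_{S\setminus Z}\geq\mathcal Q_S$, and
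\[
\Gamma(S)-\Gamma(S\setminus D)=\log_2\frac{\det\mathcal Q_{S\setminus Z}}{\det\mathcal Q_S}\geq0 .
\]
So $\Gamma$ is nondecreasing. It vanishes on sets disjoint from $Z$, whence $0\leq\Gamma\leq(3+4L)|Z|\leq Cn/L$. The same assertions for the other two terms follow from their definitions.

Now suppose that $\Phi$, and hence each of its terms, drops by less than $1$. The first term gives (i), and the second gives (ii) by \eqref{eq:concave}. The third forces $D\cap Z=\varnothing$. The eigenvalues of $\mathcal Q_{S\setminus Z}$ relative to $\mathcal Q_S$ are then at least $1$ and have product at most $2$. Thus $\mathcal Q_{S\setminus Z}\leq2\mathcal Q_S$, which gives (iii).
\end{proof}

\begin{lemma}\label{lem:drop}
Divide an interval $I\subset I_0$ into $M$ subintervals, called pieces, each containing a collision. Then some piece $P$ satisfies $\Phi(S(P))\leq\Phi(S(I))-1$.
\end{lemma}

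\begin{proof}
Suppose not. Put $S=S(I)$ and $D(P)=S\setminus S(P)$, so that Lemma~\ref{lem:potential} applies to every $D(P)$. We shall construct $F\geq0$ that violates \eqref{eq:test}.

\smallskip
\emph{Step 1: a homogeneous family of pieces.}
For a nonempty family $\cP$ of pieces, let $H$ be the convex hull of their union, and let $D^*=\bigcap_{P\in\cP}D(P)$. Put
\[
r(\cP)=|S\setminus S(H)|+|D^*|<2L .
\]
Both sets counted here can only grow when we pass to a subfamily. Choose $\cP$ maximizing $|\cP|\,(8BV)^{r(\cP)}$. Then $|\cP|\geq M(8BV)^{-2L}\geq4B/\delta$. Moreover, every subfamily with more than $|\cP|/(8BV)$ members has the same sets $S^*:=S(H)$ and $D^*$ as $\cP$. Note that $S\setminus D^*\subset S^*$.

Split $\cP$ into $B$ consecutive groups of at least $|\cP|/(2B)$ pieces, with convex hulls $J_1,\dots,J_B$. They have two properties.
\begin{enumerate}
\item[(a)] $S(J_i)=S^*$ for every $i$.
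\item[(b)] For every $i$ and every cube $Q$, the $i$-th group has a piece of length at most $\delta|J_i|$ in which all pairs of $S\setminus D^*$ contained in $Q$ collide.
\end{enumerate}
Property (a) is immediate. For (b), a pair outside $D^*$ belongs to $D(P)$ for at most $|\cP|/(8BV)$ pieces of $\cP$. Discarding these pieces for each of the at most $V$ relevant pairs leaves at least $|\cP|/(4B)\geq1/\delta$ pieces in the group. Take the shortest one.

\smallskip
\emph{Step 2: comparison of scales.}
Let $J_{i,j}$ be the convex hull of $J_i\cup J_j$. Put $W=\mu(H)$ and $T=|J_{4,B-3}|$. Take $1<i<B$ and $t\in J_i$. By (a) and Lemma~\ref{lem:estimates}(i), every $e\in S^*$ satisfies
\[
|f_e'(t)|\leq C\mu(J_{i-1,i+1}),\qquad f_e(t)\leq CW|J_{i-1,i+1}| .
\]
The first bound of Lemma~\ref{lem:estimates}(iii), applied on $H$, gives
\begin{equation}\label{eq:W}
W\leq Cn^3\mu(J_{i-1,i+1}).
\end{equation}
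In particular, $\mu(J_{1,3})$ and $\mu(J_{B-2,B})$ are at least $W/(Cn^3)$. One of these two intervals is at distance at least $T/2$ from $t$. The second bound of Lemma~\ref{lem:estimates}(iii) therefore gives
\begin{equation}\label{eq:T}
T\leq Cn^6|J_{i-1,i+1}| .
\end{equation}

\smallskip
\emph{Step 3: a time with small gaps in each block.}
A \emph{block} is an interval $K=J_{j+1,j+11}\subset J_{4,B-3}$. Choose a piece $P$ of its middle group $J_{j+6}$ with $|P|\leq\delta|K|$, and a time $t_K\in P$. Write $\bar F_u=F_{u,S\setminus D^*}$ and $f=(f_e)_{e\in E}$. We claim that
\begin{equation}\label{eq:gaps}
\sum_{e\in S^*}f_e(t_K)\leq CL\,\mu(K)|K|,\qquad
\bar F_u\cdot f(t_K)\leq CL^{d+2}\mu(K)|K|\quad(u\in\mathcal U).
\end{equation}

By (a) and Lemma~\ref{lem:estimates}(i), the gap $f_e(t_K)$ is at most $C\mu(K)|K|$ for $e\in S^*$, and at most $C\delta\mu(K)|K|$ for $e\in S(P)$. As $|D(P)|<L$, the first inequality follows.

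For the second, put $\eta=n^3\delta\mu(K)|K|$. The vector $\omega=\bar F_u-F_{u,S(P)}$ agrees with $\bar F_u$ on $D(P)$, and $\|\omega\|\leq L$ by Lemma~\ref{lem:potential}(ii). Let $\omega'$ be given by Lemma~\ref{lem:potential}(iii). It vanishes on $Z$, and also on $D^*\subset D(P)$. Write $\omega'=\sum_Q\omega^Q$, where $\omega^Q$ is supported on the pairs inside the cube $Q$. Different cubes contain different balls, so these vectors are orthogonal and $\|\omega^Q\|\leq2L$. By \eqref{eq:l1}, the pairs of $S(P)$ contribute $O(\eta)$ to each side of the following equality, and the pairs of $D(P)$ contribute equally:
\begin{equation}\label{eq:cubes}
\bar F_u\cdot f(t_K)={\sum_Q}'\omega^Q\cdot f(t_K)+O(\eta).
\end{equation}
Here the sum runs over the fewer than $L$ cubes containing a pair of $D(P)$.

Fix such a cube and let $g(t)=\omega^Q\cdot f(t)$. By (b), Lemma~\ref{lem:estimates}(i), and \eqref{eq:l1}, there are times $\tau_1\in J_{j+2}$, $\tau_2\in J_{j+6}$, $\tau_3\in J_{j+10}$ at which $g=O(\eta)$. By \eqref{eq:T}, they are at least $|K|/(Cn^6)$ apart. Lemma~\ref{lem:estimates}(ii) shows that on $K$
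\[
g=\pi+\langle y,z(\omega^Q)\rangle+O(\eta),
\]
with $\pi$ a quadratic polynomial. The vector $z(\omega^Q)$ has norm at most $2L$ and involves at most $V$ balls. So the middle term has Lipschitz constant at most $C\Lambda$, where $\Lambda=L^{d+1}\mu(K)$.

The mean slopes of $\pi$ on $[\tau_1,\tau_2]$ and $[\tau_2,\tau_3]$ are therefore $O(\Lambda+n^6\eta/|K|)=O(\Lambda)$. They are the values of the affine function $\pi'$ at the two midpoints, which are $(\tau_3-\tau_1)/2$ apart. Hence $\pi'=O(\Lambda)$ on all of $[\tau_1,\tau_3]$. This interval contains $t_K$, so $g(t_K)=O(\Lambda|K|)$. With \eqref{eq:cubes}, this proves \eqref{eq:gaps}.

\smallskip
\emph{Step 4: the contradiction.}
Take at least $B/12$ nonoverlapping blocks. By \eqref{eq:W} and \eqref{eq:T}, the pairs $(\mu(K),|K|)$ fall into at most $CL^2$ dyadic classes. Put $\rho=L^{d+6}$. Since $B=L^3\rho$, there are $w,\lambda>0$ and $2\rho+3$ blocks with
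\[
w\leq\mu(K)\leq2w,\qquad \lambda\leq|K|\leq2\lambda .
\]
Let $t_1<t_2<t_3$ be the times $t_K$ of the first, the middle, and the last of these blocks. They are at least $\rho\lambda$ apart. Let $\chi$ be the tent function supported on $[t_1,t_3]$ with peak $\chi(t_2)=1$, and put
\[
F_e=\int\chi\,d\mu_e,\qquad \Theta=\max_eF_e .
\]
Then $F\geq0$ is supported in $S^*$. Since $\chi\geq\frac12$ on the middle block, $\Theta\geq w/2$.

Test the second equation of \eqref{eq:motion} against $\chi$, and drop the nonnegative term $|v_e|^2$. This gives
\[
\langle\bar\nu_e,z(F)\rangle-C\delta\Theta
\leq\frac{f_e(t_1)-f_e(t_2)}{t_2-t_1}+\frac{f_e(t_3)-f_e(t_2)}{t_3-t_2}
\leq\frac{f_e(t_1)+f_e(t_3)}{\rho\lambda}.
\]
Consequently, for every $F'\geq0$,
\[
(F',F)\leq\frac{F'\cdot f(t_1)+F'\cdot f(t_3)}{\rho\lambda}+Cn^{-4}\Theta\sum_eF_e' .
\]
Take $F'=F$ and then $F'=\bar F_u$. By \eqref{eq:gaps} and \eqref{eq:l1},
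\[
\|F\|^2\leq C\Theta^2\Bigl(\frac L\rho+n^{-3}\Bigr)\leq\frac{C\Theta^2}{L^6},\qquad
(\bar F_u,F)\leq C\Theta\Bigl(\frac{L^{d+2}}\rho+n^{-1}\Bigr)\leq\frac{C\Theta}{L^4}.
\]
Finally, \eqref{eq:optimal} and Lemma~\ref{lem:potential}(ii) show that every $u\in\mathcal U$ satisfies
\[
\langle u,z(F)\rangle\leq(F_{u,S},F)\leq(\bar F_u,F)+L\|F\|\leq\frac{C\Theta}{L^2}.
\]
By \eqref{eq:test} we get $\Theta\leq C\Theta/L$, which is false for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
An interval with at least $(2M)^j$ collisions, $j\geq1$, can be divided into $M$ pieces with at least $(2M)^{j-1}$ collisions each. By Lemma~\ref{lem:drop}, passing to one of them lowers $\Phi$ by at least $1$. So if $I_0$ has at least $(2M)^j$ collisions, then $j\leq\Phi(E)\leq Cn/L$. Since $M=L^{O(L)}$, the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

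Keep $n$, $L$, $B$, and $M$ as above. For $k\leq n$, let $N_k$ be the largest number of collisions in a trajectory of at most $k$ balls, with $N_k=0$ for $k\leq1$. Let $N_{\rm sh}\geq1$ be the largest number of collisions of at most $n$ balls in a short interval.

The reduction in \cite{Bu} loses a power of $n$ for each ball. The next lemma loses a power of $L$ instead. Its proof includes a version of the splitting theorem of Burdzy and Duarte \cite{BD2}, based on monotone quantities that go back to Vaserstein and Illner \cite{Va,Il}.

\begin{lemma}\label{lem:localize}
For $k\leq n$ we have $N_k\leq2Mn^{12}\max(N_{k-L},N_{\rm sh})$.
\end{lemma}

\begin{proof}
Put $N'=\max(N_{k-L},N_{\rm sh})$, and suppose that some trajectory violates the bound. Divide its time interval into $M$ pieces with more than $n^{12}N'$ collisions each. For each piece $P$, some component of the graph $S(P)$ has more than $n^{11}N'$ collisions in $P$. Its balls form an isolated system during $P$, so there are more than $k-L$ of them. In every inertial frame, the norm of their velocity vector is at least $1/|P|$; otherwise $P$ could be cut into $2n^{10}$ intervals that are short for this system.

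Fix a ball that lies in the chosen component for at least $M/n$ pieces, and keep only those pieces. Let $X(J)$ be the component of this ball in the graph $S(J)$. Choose a nonempty family $\cP$ of the remaining pieces, with convex hull $H$, maximizing $|\cP|\,(4B)^{-|X(H)|}$. Since $k-L<|X(H)|\leq k$,
\[
|\cP|\geq\frac{M}{n(4B)^L}\geq2Bn^3 .
\]
Split $\cP$ into $B$ consecutive groups of at least $|\cP|/(2B)$ pieces, with convex hulls $J_1,\dots,J_B$. By maximality, $X(J_i)=X(H)=:X$ for every $i$.

The balls of $X$ form an isolated system during $H$. From now on $q$ and $v$ refer to these balls alone, with their center of mass at rest at the origin. Put $w=|v|$, so that $w|P|\geq1$ for $P\in\cP$. Two balls that collide in an interval $J$ stay within distance $1+2w|J|$ throughout $J$.

The $i$-th group has a piece $P$ with $|P|\leq n^{-3}|J_i|$. During $P$, every ball of $X(P)$ is within $3nw|P|\leq3n^{-2}w|J_i|$ of the fixed ball. There are fewer than $L$ other balls in $X$. Each is joined to $X(P)$ by a path of fewer than $L$ pairs of $S(J_i)$, so it is within $CLw|J_i|$ of the fixed ball. The center of mass minimizes the sum of squared distances, so $|q|\leq CL^{3/2}w|J_i|$ on $P$. Therefore
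\begin{equation}\label{eq:size}
|q(t)|\leq L^2w|J_i|,\qquad t\in J_i .
\end{equation}

Shift time so that $|q|$ attains its minimum on $H$ at $t=0$. This minimum $r$ is at least $\frac12$. At a collision $\langle q,\nu_e(q)\rangle=1$, so $(|q|^2)''\geq2w^2\,dt$, and $|q(t)|^2\geq r^2+w^2t^2$ on $H$. With \eqref{eq:size}, this gives
\begin{equation}\label{eq:integral}
\int_{J_i}\frac{w\,dt}{\sqrt{r^2+w^2t^2}}\geq\frac1{L^2},\qquad i=1,\dots,B .
\end{equation}

Put $T=n^2r/w$. We claim that no $J_i$ lies in $[T,\infty)$; we may assume that $T<\max H$. The vector $q-tv$ is constant between collisions, and a collision with impulse $p$ changes its squared norm by $-2tp$. So $|q-tv|\leq r$, and hence $|(q/t)'|\leq r/t^2$, for $t>0$ in $H$. It follows that
\[
\Bigl|\frac{q(t)}t-v(T+)\Bigr|\leq\frac{2r}T=\frac{2w}{n^2},\qquad t\in H,\ t\geq T .
\]
The velocities $v_j(T+)$ have mean zero and total norm $w$. So along some axis they split into two nonempty sets separated by a gap of at least $w/(\sqrt d\,n^{3/2})\geq7w/n^2$. For $t\geq T$, the corresponding two sets of centers are at distance at least $3wt/n^2\geq3r>1$ and cannot collide. Since $X(J_i)=X$, the claim follows. By time reversal, no $J_i$ lies in $(-\infty,-T]$ either.

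Thus at least $B-2$ of the intervals $J_i$ lie in $[-T,T]$. Summing \eqref{eq:integral} over them gives
\[
B-2\leq2L^2\operatorname{arsinh}(n^2)\leq CL^3,
\]
which contradicts $B=L^{d+9}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For large $n$, apply Lemma~\ref{lem:localize} $\lceil n/L\rceil$ times and then Proposition~\ref{prop:short}. Since $n^{12}\leq2^{12L}$ and $M=L^{O(L)}$,
\[
\MaxCol(n,d)\leq N_n\leq(2Mn^{12})^{\lceil n/L\rceil}N_{\rm sh}\leq L^{Cn}\leq(\log n)^{C_dn}.
\]
For the finitely many remaining $n\geq3$, the number $\MaxCol(n,d)$ is finite by \cite{BFK} and $\log n>1$, so it suffices to increase $C_d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} R.~Alexander, \emph{Time evolution for infinitely many hard spheres}, Comm. Math. Phys. \textbf{49} (1976), 217--232.

\bibitem{BFK} D.~Burago, S.~Ferleger, and A.~Kononenko, \emph{Uniform estimates on the number of collisions in semi-dispersing billiards}, Ann. of Math. (2) \textbf{147} (1998), 695--708.

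\bibitem{BI} D.~Burago and S.~Ivanov, \emph{Examples of exponentially many collisions in a hard ball system}, Ergodic Theory Dynam. Systems \textbf{41} (2021), 2754--2769.

\bibitem{Bu} K.~Burdzy, \emph{An improved upper bound on the number of billiard ball collisions}, arXiv:2107.10362.

\bibitem{BD} K.~Burdzy and M.~Duarte, \emph{A lower bound for the number of elastic collisions}, arXiv:1803.00979.

\bibitem{BD2} K.~Burdzy and M.~Duarte, \emph{On the number of hard ball collisions}, arXiv:1804.04650.

\bibitem{Ga} G.~A.~Galperin, \emph{Systems of locally interacting and repelling particles that are moving in space}, Trudy Moskov. Mat. Obshch. \textbf{43} (1981), 142--196.

\bibitem{Il} R.~Illner, \emph{On the number of collisions in a hard sphere particle system in all space}, Transport Theory Statist. Phys. \textbf{18} (1989), 71--86.

\bibitem{MC} T.~J.~Murphy and E.~G.~D.~Cohen, \emph{On the sequences of collisions among hard spheres in infinite space}, in: Hard Ball Systems and the Lorentz Gas, Encyclopaedia Math. Sci. 101, Springer, 2000, 29--49.

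\bibitem{Qiu} H.~Qiu, \emph{Example of exponentially many collisions of identical hard disks in the plane}, arXiv:2610.14282.

\bibitem{Va} L.~N.~Vaserstein, \emph{On systems of particles with finite-range and/or repulsive interactions}, Comm. Math. Phys. \textbf{69} (1979), 31--56.

\end{thebibliography}

\end{document}
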